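\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\bT}{\mathbb T}\newcommand{\bD}{\mathbb D}
\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}\newcommand{\pO}{p\mathcal O}
\newcommand{\cOg}{\mathcal O_{\mathrm g}}
\newcommand{\cOa}{\mathcal O_{\mathrm a}}
\newcommand{\Diff}{\mathfrak D}\newcommand{\fS}{\mathfrak S}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Bv}{\mathbf v}\newcommand{\Bm}{\mathbf m}
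\newcommand{\Bp}{\mathbf p}\newcommand{\Bq}{\mathbf q}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}\newcommand{\la}{\lambda}
\newcommand{\rH}{\mathrm H}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\gr}{gr}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Category $\cO$ for a quiver variety at an arbitrary period}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
Webster described category $\cO$ for a quantized quiver variety by weighted
KLR algebras, for an integral period and two classes of $\C^*$-actions. We
give such a description for every quiver, every weighting of its arrows and
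every complex period. The algebras belong to a new quiver, whose vertices
come from the simple integral roots of a covering of the original one.

It follows that each of these categories is a direct sum of integral
categories $\cO$ of other quiver varieties. The same holds for the algebraic
category $\cO$ of the quantum Hamiltonian reduction, including at periods
where localization fails, and there the equivalence preserves characters.
\end{quote}}
\bigskip

\section{Introduction}

The subject of this paper is the representation theory of a quantized quiver
variety at a period which need not be integral. The precise statements take
some notation, so we begin with a summary.
\begin{itemize}
\item Category $\cO$ is always governed by weighted Khovanov--Lauda--Rouquier
(KLR) algebras, for a quiver which is read off explicitly from the period.
\item A non-integral category $\cO$ is a direct sum of integral ones, and the
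characters of simple modules match. Singular periods are allowed.
\item For a tensor product action, the summands categorify tensor products for
the Kac--Moody algebra of the integral root system, and the simple objects
give their canonical bases.
\end{itemize}

Braden, Licata, Proudfoot and Webster \cite{BLPW} attach a category $\cO$ to a
conical symplectic resolution, a Hamiltonian $\C^*$-action and a period. It
has a geometric version $\cOg$ and an algebraic version $\cOa$, which agree
when localization holds. For quiver varieties, the earlier results closest to
ours are the following.
\begin{itemize}
\item For an integral period, Webster \cite[Th.~A]{WebO} realizes $\cOg$ as
the heart of a $t$-structure on dg-modules over a steadied quotient of a
weighted KLR algebra. He treats tensor product actions and cyclic quivers, and
leaves general periods open. He relates the integral categories to Coulomb
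branches in \cite{WebK}.
\item For general periods, Bezrukavnikov and Losev \cite{BL} conjectured that
the number of finite dimensional simple modules is controlled by the integral
real roots. This is proved in finite and affine type in \cite{BL,LoW}. Losev
\cite{LoG} studies category $\cO$ for the Jordan quiver at general periods.
\end{itemize}
The model for our answer is Soergel's theorem \cite{So} that a block of the
BGG category $\cO$ depends only on its integral Weyl group data, together with
its geometric form, the endoscopy of Lusztig and Yun \cite{LY}.

Let $Q$ be a finite quiver, with loops and multiple arrows allowed. Fix a
vertex $\infty$ and a dimension vector $\Bv$ with $v_\infty=1$. Let $E$ be the
space of representations and $G=\prod_{i\ne\infty}GL(v_i)$. Nakajima's
varieties are the reductions of $T^*E$ by $G$ when $Q$ is a Crawley-Boevey
quiver; a loop at $\infty$ only adds a factor $T^*\C$. We choose
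\begin{itemize}
\item an integer $\vartheta_e$ for each arrow, which defines an action of
$\bT=\C^*$ on $E$;
\item a complex quantization parameter $\chi=(\chi_i)$;
\item an integral stability parameter $\eta=(\eta_i)$.
\end{itemize}
We define $\chi_\infty$ and $\eta_\infty$ by $\chi\cdot\Bv=\eta\cdot\Bv=0$. We
assume that $\eta\cdot\mathbf u\ne0$ for $0<\mathbf u<\Bv$; every GIT chamber
contains such an $\eta$.

The {\bf covering quiver} $\tilde Q$ has vertices $(i,k)$ for $k\in\Z$, and an
arrow $(i,k)\to(j,k+\vartheta_e)$ for each $e\colon i\to j$. Let $\tau$ be the
shift $k\mapsto k+1$, and let $(-,-)$ be the symmetrized Euler form of
$\tilde Q$. Real roots are the images of loop-free simple roots under
products of reflections at loop-free vertices. Write $\bar\be$ for the image
of a dimension vector $\be$ on $Q$, and put $\chi\cdot\be=\chi\cdot\bar\be$.
Let $\Delta^+_\chi$ be the set of positive real roots with
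$\chi\cdot\be\in\Z$, and let
\[\Pi=\{\be\in\Delta_\chi^+\mid
s_\be(\Delta^+_\chi\setminus\{\be\})\subset\Delta^+_\chi\}\]
be the set of {\bf simple integral roots}. Distinct elements of $\Pi$ pair
non-positively \cite{Dy}. Join them by $-(\be,\be')$ parallel arrows, oriented
in a $\tau$-invariant way, and fix a set $\mathsf B$ of representatives for
the $\tau$-orbits in $\Pi$.

The {\bf endoscopic quiver} $Q^\chi$ has vertex set $\mathsf B$. It has an
arrow $\be\to\be'$ of weight $p$ for each arrow $\be\to\tau^p\be'$, and it has
the stability parameter $\be\mapsto\eta\cdot\bar\be$. Consider the finite set
\[\mathsf M(\Bv)=\Big\{\Bm\in\Z_{\ge0}^{\mathsf B}\ \Big|\
\sum m_\be\bar\be=\Bv\Big\}.\]
Each $\Bm\in\mathsf M(\Bv)$ contains exactly one $\be$ which involves
$\infty$, with multiplicity one. We take it as the distinguished vertex. Thus
$(Q^\chi,\Bm)$, restricted to the support of $\Bm$, is data of the same kind
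as $(Q,\Bv)$. Let $T_\Bm$ be the steadied quotient of its reduced weighted KLR
algebra; we recall the definition in Section \ref{sec:klr}. Let $D_{\cOg}$ be
the dg-category generated by $\cOg$ among complexes of modules over the
quantization, and let $\Perf$ denote perfect dg-modules.

\begin{itheorem}\label{A}
For all $Q,\Bv,\vartheta,\eta$ as above and every complex $\chi$, there is a
quasi-equivalence
\[D_{\cOg}\cong\bigoplus_{\Bm\in\mathsf M(\Bv)}\Perf(T_\Bm),\]
where $T_\Bm$ has zero differential. It identifies $\cOg$ with the heart of a
$t$-structure whose simple objects are the indecomposable graded projective
modules, suitably shifted.
\end{itheorem}

As in \cite[Th.~A$'$]{WebO}, linear complexes of these projectives then form a
graded lift of $\cOg$. If $\chi$ is integral and $Q$ has no loops of weight
zero, then $Q^\chi=Q$ up to orientation and $\mathsf M(\Bv)=\{\Bv\}$, so we
recover Webster's two cases.

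We take $\cOa$ to be category $\cO$ for the algebra obtained from the
differential operators on $E$ by quantum Hamiltonian reduction. The character
$\ch N$ of an object records the generalized eigenspaces of the Hamiltonian of
$\bT$, as a series in a variable $t$.

\begin{itheorem}\label{B}
For every $\chi$ and $\Bm\in\mathsf M(\Bv)$, formula \eqref{eq:param} defines
an integral parameter $\chi^\Bm$ for $(Q^\chi,\Bm)$ and a number $s_\Bm$. There
are equivalences of abelian categories
\[\cOg(Q,\Bv,\chi)\cong\bigoplus_{\Bm}\cOg(Q^\chi,\Bm,\chi^\Bm),\qquad
\cOa(Q,\Bv,\chi)\cong\bigoplus_{\Bm}\cOa(Q^\chi,\Bm,\chi^\Bm).\]
If the second sends $N$ to an object $N'$ of the summand $\Bm$, then
$\ch N=t^{s_\Bm}\ch N'$.
\end{itheorem}

Theorem \ref{B} has no localization hypothesis. Its proof also computes the
characters of the simple modules from those of the simple modules over the KLR
algebra. We point out two limits of the statement. The Hamiltonian reduction is
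the algebra of global sections of the quantization whenever the classical
reduction is the affinization of the quiver variety \cite[\S2.2]{WebO}; where
the two algebras differ, we treat only the reduction. Also, the simple objects
which disappear at a singular period are detected here by the vanishing of an
explicit series, and we do not give a closed combinatorial rule for them.

Now let $Q$ be the Crawley-Boevey quiver of a loop-free quiver $\Gamma$, and
let $\bT$ act by the tensor product action for dominant weights
$\la_1,\dots,\la_\ell$. Take Nakajima's stability condition, $\eta_i>0$ for
$i\neq\infty$. Let $\Pi_\Gamma$ be the set of simple integral roots of
$\Gamma$, and let $\fg_\chi$ be the Kac--Moody algebra with Cartan matrix
$(\be,\be')_{\be,\be'\in\Pi_\Gamma}$. Only finitely many of these roots matter
for a given $\Bv$.

\begin{itheorem}\label{C}
For a tensor product action, the summands in Theorem \ref{A} are indexed by
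the expressions
\[\sum_{i\ne\infty} v_i\al_i=\sum_{j=1}^\ell(\la_j-\mu_j)
+\sum_{\be\in\Pi_\Gamma}m_\be\be,\qquad m_\be\in\Z_{\ge0},\]
where $\mu_j$ lies in the Weyl orbit of $\la_j$ and is dominant for
$\Pi_\Gamma$. The algebra $T_\Bm$ is graded Morita equivalent to the tensor
product algebra $T^{(\mu_1,\dots,\mu_\ell)}$ of $\fg_\chi$ with $m_\be$ black
strands labelled $\be$. The simple objects of this summand correspond to the
canonical basis of the matching weight space in the $U_q(\fg_\chi)$-module
$V_{\mu_1}\otimes\cdots\otimes V_{\mu_\ell}$.
\end{itheorem}

We follow Webster's plan of working with D-modules on $E$ before reduction. At
a non-integral period his pushforwards of structure sheaves have to be
replaced by inductions of cuspidal modules. Several of the tools we use for
these are adapted from other settings.
\begin{itemize}
\item We study cuspidal modules by compactifying the diagonal of a quotient
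stack. This idea comes from work on Deligne--Lusztig duality and the
pseudo-identity functor \cite{BBK,GY,YD}.
\item We classify them for quivers using reflection functors, as in
\cite{CBH,BL}.
\item We compute Ext algebras by localization and reduction to rank one,
following Lusztig \cite{Lu}. Our inductions resemble the spiral inductions of
\cite{LYs}.
\item We prove formality by lifting a grading automorphism \cite{Su}. The lift
comes from comparing the Betti and de Rham Galois actions, in the manner of
Simpson \cite{Si}.
\item We control the passage to the steadied quotient by an algebraic form of
the Atiyah--Bott argument \cite{AB}. For related stratifications of KLR
algebras, see \cite{TW,KM}.
\end{itemize}

\section{Reduction and cuspidal modules}

\subsection{Categories $\cO$ as quotients}

Let a connected reductive group $G$ act linearly on $E$, with moment map $\mu$
on $T^*E$. Let $\Diff$ be the ring of differential operators on $E$. For
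$X\in\fg$, let $X_E\in\Diff$ be the operator by which $X$ acts on $\C[E]$.
Given a character $\chi$ of $\fg$, a {\bf $(G,\chi)$-module} is a
$\Diff$-module with a compatible rational $G$-action whose derivative is
$\mu_\chi(X)=X_E-\chi(X)$. Singular supports are taken for the Bernstein
filtration, which is the case $a=b=1$ of \cite{WebO}.

Let $\bT$ act linearly on $E$, commuting with $G$, and let $\xi\in\Diff$ be
its vector field. Let $J\subset\C[T^*E]^G$ be the ideal generated by the
homogeneous invariants of positive degree and non-negative $\bT$-weight. Its
zero set in $\mu^{-1}(0)$ is the {\bf relative precore}. The category $\pO$
consists of the finitely generated $(G,\chi)$-modules on which $\xi$ is
locally finite and whose singular support lies in the relative precore. These
modules are holonomic \cite[Prop.~2.11]{WebO}. They generate a dg-subcategory
$D_{\pO}$ of the equivariant derived category. A point of $T^*E$ is
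{\bf unstable} for a character $\eta$ if all semi-invariants of weight $k\eta$
with $k>0$ vanish there.

\begin{theorem}[{\cite[Prop.~2.13 and Cor.~2.14]{WebO}}]\label{th:quot}
Suppose that the $\eta$-semistable points of $\mu^{-1}(0)$ are stable. Then
reduction identifies $D_{\cOg}$ with the dg-quotient of $D_{\pO}$ by the
complexes whose cohomology has unstable singular support. It identifies $\cOg$
with the corresponding Serre quotient of $\pO$.
\end{theorem}

Let $A=(\Diff/\Diff\mu_\chi(\fg))^G$. The category $\cOa$ consists of the
finitely generated $A$-modules $N$ which are sums of finite dimensional
generalized $\xi$-eigenspaces $N_s$, with $\operatorname{Re}s$ bounded above.
We put $\ch N=\sum\dim N_s\,t^s$.

\begin{lemma}\label{lem:Oa}
The functor $M\mapsto M^G$ makes $\cOa$ a Serre quotient of $\pO$.
\end{lemma}
\begin{proof}
On finitely generated modules this functor is exact, and it has the fully
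faithful left adjoint $(\Diff/\Diff\mu_\chi(\fg))\otimes_A-$. Both functors
preserve local finiteness of $\xi$. Take $\xi$-stable good filtrations. An
$A$-module $N$ lies in $\cOa$ exactly when $J$ acts nilpotently on $\gr N$,
and the same condition defines $\pO$. Both functors preserve this condition.
\end{proof}

\subsection{Induction and restriction}

Now let $H$ be any connected reductive group acting on $E$, and let $\chi$ be
a character of $\fh$. We write $D(E/H)$ for the bounded $(H,\chi)$-equivariant
derived category with holonomic cohomology, and similarly for other quotient
stacks. The six operations are normalized as for perverse sheaves, and $\bD$
is Verdier duality. A {\bf constituent} of a complex is a composition factor
of its cohomology.

We use the decomposition and hard Lefschetz theorems for projective
pushforwards of arbitrary semisimple holonomic D-modules \cite{Mo}. They hold
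equivariantly: hard Lefschetz for an equivariant ample class splits the
complex, and submodules of equivariant modules are equivariant because $H$ is
connected.

A rational cocharacter $\ga$ of $H$ grades $E$. It also defines a parabolic
subgroup $P_\ga=H_\ga U_\ga$ and maps
\[E_0/H_\ga\xleftarrow{\ q\ }E_{\ge0}/P_\ga\xrightarrow{\ p\ }E/H.\]
The map $p$ is projective, and $q$ is smooth of relative dimension
$r_\ga=\dim E_{>0}-\dim U_\ga$. The functor $\Ind_\ga=p_*q^![-r_\ga]$ has
right adjoint $\Res_\ga=q_*p^![-r_\ga]$. If $\ga'$ is a cocharacter of
$H_\ga$, then base change gives $\Ind_\ga\Ind_{\ga'}\cong\Ind_{k\ga+\ga'}$ for
$k\gg0$.

We call an $(H,\chi)$-module {\bf admissible} if it is finitely generated and
each irreducible representation of $H$ has finite multiplicity in it.

\begin{lemma}\label{lem:adm}\hfill
\begin{enumerate}
\item A finitely generated module is admissible if and only if its singular
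support lies in the nullcone of $T^*E$. Admissible modules are holonomic.
\item The functors $\Ind_\ga$ and $\Res_\ga$ preserve admissibility of
cohomology.
\item Let $M$ be a simple admissible constituent of some $\Ind_\ga N$. Then
$M$ is a summand of $\Ind_\ga\Res_\ga M$. It is also a summand of a shift of
$\Ind_\ga N'$ with $N'$ simple and admissible.
\item A simple admissible module for $(H_1\times H_2,E_1\oplus E_2)$ is an
external product.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take an $H$-stable good filtration on $M$, for either the Bernstein or the
order filtration. The isotypic components of $\gr M$ are finite over
$\C[T^*E]^H$. So $M$ is admissible exactly when the support of $\gr M$ has
finite image in $T^*E/\!\!/H$. For the Bernstein filtration this support is a
cone, which gives the first claim. The nullcone is a finite union of sets
$H\cdot(T^*E)_{>0}$. Each $(T^*E)_{>0}$ is isotropic, and orbit directions lie
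in the kernel of the symplectic form on $\mu^{-1}(0)$. Hence the nullcone
meets $\mu^{-1}(0)$ in an isotropic variety.

(2) For the order filtration, the usual estimate for a proper pushforward
gives $SS(\Ind_\ga N)\subset H\cdot(SS(N)+(T^*E)_{>0})$. This set has the same
image in $T^*E/\!\!/H$ as $SS(N)$, which settles the case of $\Ind_\ga$.

Up to a shift and a character, the cohomology of $\Res_\ga M$ is that of the
Koszul complex $K=M\otimes\bigwedge^\bullet(T^*E)_{>0}$ of $P_\ga$-modules. By
equivariance, $U_\ga$ acts trivially on this cohomology. Consider the bounded
complexes $K'$ such that $\rH^*(P_\ga,F\otimes K')$ is finite dimensional for
every finite dimensional $P_\ga$-module $F$. They form a triangulated
category. It contains $K$, because
$\rH^*(P_\ga,F\otimes M)=(\rH^*(H/P_\ga,F)\otimes M)^H$. The lowest cohomology
module of $K$ therefore has finite $H_\ga$-multiplicities, so it lies in this
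category too. We remove it and repeat.

(3) We may take $N$ simple. By the decomposition theorem, $M$ is then a
summand of a shift of $\Ind_\ga N$. The projection to $M$ factors through the
counit $\Ind_\ga\Res_\ga M\to M$, which therefore splits. For $N'$ we take a
suitable constituent of $\Res_\ga M$.

(4) A vector in an $H_2$-isotypic component of $M$ generates an admissible
module for $(H_1,E_1)$. This has finite length, so $M$ contains a simple module
$M_1$ for the first factor. Then $M\cong M_1\boxtimes\Hom(M_1,M)$.
\end{proof}

\subsection{Cuspidal modules}

Let $Z(H,E)$ be the largest central torus of $H$ which acts trivially on $E$.
We call $\ga$ {\bf proper} if it is not a cocharacter of $Z(H,E)$.

\begin{definition}
A simple admissible module is {\bf cuspidal} if it is not a constituent of any
$\Ind_\ga N$ with $\ga$ proper.
\end{definition}

Choose a connected normal subgroup $H'$ such that $H'\times Z(H,E)\to H$ is an
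isogeny. Passing to $H'$ does not affect cuspidality or projectivity, and
\begin{equation}\label{eq:center}
\Hom^*_H(M,N)=\Hom^*_{H'}(M,N)\otimes\rH^*(BZ(H,E)).
\end{equation}
So it suffices to understand the case $Z(H,E)=1$.

For admissible $M$, let $M^\vee$ be the space of $H$-finite vectors in $M^*$.
It is a left $\Diff$-module through the anti-involution $x\mapsto x$,
$\partial\mapsto-\partial$. After twisting the action by $\det E$, it is an
$(H,-\chi)$-module. It is simple and admissible if $M$ is simple. The twist
$(-\chi,\chi)$ is trivial along the diagonal
$\Delta\colon E/H\to(E\times E)/(H\times H)$, so we can push forward the
structure sheaf $\fS$.

\begin{theorem}\label{th:cusp}
Suppose that $Z(H,E)=1$.
\begin{enumerate}
\item If $M$ is cuspidal, then $M^\vee\boxtimes M$ is a summand of
$\Delta_*\fS$.
\item Let $M'$ and $M$ be simple, with $M'\boxtimes M$ a summand of
$\Delta_*\fS$. Then $\dim E=\dim H$ and $M'\cong\bD M$. The module $M$ is
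regular, and it is projective among all $(H,\chi)$-modules. We have
$\End^*(M)=\C$, and $\Hom^*(M,N)=\Hom^*(N,M)=0$ for every other simple
holonomic module $N$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The complex $\Delta_*\fS$ is the pushforward of a rank one Kummer
connection along the affine map $H\times E\to E\times E$,
$(h,x)\mapsto(x,hx)$. So it is regular and lies in degrees $\le0$. The
relative de Rham complex shows that its zeroth cohomology is the bimodule
\begin{equation}\label{eq:hecke}
\Diff\otimes_{U(\fh)}\C[H].
\end{equation}
Here $\fh$ acts on $\Diff$ through $\mu_\chi$, and the right action of $\Diff$
is twisted by the coaction of $\C[H]$. Let $H_c$ be a maximal compact
subgroup. The formula $d\otimes f\mapsto d\circ\int_{H_c}f(k)k\,dk$ defines a
non-zero bimodule map from \eqref{eq:hecke} to $\End_\C(M)$. By admissibility
its image lies in $M\otimes M^\vee$. We obtain a morphism
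$\phi\colon\Delta_*\fS\to M^\vee\boxtimes M$ which is onto on zeroth
cohomology.

Next we compactify $\Delta$. Let $F$ be the sum of $E$, $\fh$ and a faithful
representation. Let $\bar H$ be the closure, in the Grassmannian of
$F\oplus F$, of the graphs of the elements of $H$. The $E$-components of these
subspaces form a vector bundle $\mathcal X\to\bar H$. It contains
$H\times E$ as an open subset, and $\Delta$ extends to a projective map
$\bar\Delta\colon\mathcal X\to E\times E$. By the Cartan decomposition of
$H(\C((t)))$, the boundary of $\bar H$ is the union of the finitely many
$H\times H$-orbits of the points
\[z_\ga=\{(x,x')\in F_{\ge0}\times F_{\le0}\mid x_0=x_0'\},\qquad\ga\ne0.\]

The $\fh$-component shows that the stabilizer of $z_\ga$ lies in
$P_\ga\times P_{-\ga}$. It contains $U_\ga\times U_{-\ga}$, so it is the
preimage of a subgroup $K\subset H_\ga\times H_\ga$. The part of
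$\mathcal X/(H\times H)$ over this orbit is thus the base change of
$E_0/K\to(E_0\times E_0)/(H_\ga\times H_\ga)$ along the map $q$ for
$(\ga,-\ga)$. Every equivariant complex on the orbit comes from
$\mathrm{pt}/K$. By smooth base change, if we pull such a complex back to
$\mathcal X$ and take its $*$-pushforward to $E\times E$, we get an object in
the image of $\Ind_{(\ga,-\ga)}$.

Let $j$ be the inclusion of $H\times E$ in $\mathcal X$. The cone of
$j_{!*}\fS\to j_*\fS$ is pulled back from the boundary of $\bar H$. So its
image under $\bar\Delta_*$ is an iterated extension of such induced objects.
None of them has $M^\vee\boxtimes M$ as a constituent, since by Lemma
\ref{lem:adm}(3) this would make $M$ a constituent of
$\Ind_{-\ga}\Res_{-\ga}M$. Therefore the composite
\[\bar\Delta_*j_{!*}\fS\longrightarrow\Delta_*\fS
\xrightarrow{\ \phi\ }M^\vee\boxtimes M\]
is onto on zeroth cohomology. By the decomposition theorem it has a section,
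and hence so does $\phi$.

(2) Put $d=\dim E-\dim H$. For holonomic complexes $N'$ and $N$, adjunction
gives
\[\Hom(N'\boxtimes N,\Delta_*\fS)=\Hom(N,\bD N'[-d]).\]
By the K\"unneth formula, $\Hom^k(N',M')\otimes\Hom^{-k}(N,M)$ is a summand of
this space, functorially in $N$. If $\Hom^k(N',M')\ne0$, Yoneda's lemma makes
$M[-k]$ a summand of $\bD N'[-d]$. For simple $N'$, this forces $k=d$ and
$N'\cong\bD M$. Taking $N'=M'$ and $k=0$, we get $d=0$ and $M'\cong\bD M$.
Taking $N'$ arbitrary and dualizing, we get the claims about maps out of $M$.
Exchanging the two factors gives those about maps into $M$. Finally,
$\Delta_*\fS$ is regular, and \eqref{eq:hecke} is a projective
$(H,\chi)$-module. Both properties pass to $M$.
\end{proof}

In particular, for a cuspidal module $C$ and proper $\ga$,
\begin{equation}\label{eq:vanish}
\Res_\ga C=0\qquad\text{and}\qquad\Hom^*(C,\Ind_\ga-)=0.
\end{equation}

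Every simple admissible module is a summand of an induced cuspidal module. The
next result also controls the direction of the cocharacter. Let $\C_\psi$
denote the line on which $H$ acts by the character $\psi$.

\begin{proposition}\label{prop:direction}
Let $M$ be simple, and let $E'=\C_{\psi_1}\oplus\dots\oplus\C_{\psi_k}$. The
module $M\boxtimes\C[E']$ on $E\oplus E'$ is admissible if and only if $M$ is
a summand of a shift of $\Ind_\ga C$, with $C$ cuspidal and $\psi_j(\ga)>0$
for all $j$.
\end{proposition}
\begin{proof}
If all $\psi_j(\ga)>0$, then the induction of $C$ to $E\oplus E'$ is
$(\Ind_\ga C)\boxtimes\C[E']$, and Lemma \ref{lem:adm}(2) gives one
implication.

Suppose that $M\boxtimes\C[E']$ is admissible. By Lemma \ref{lem:adm}(3) and
transitivity, it is a summand of a shift of some $\Ind_\ga C$, with $C$
cuspidal on $(E\oplus E')_0$. It remains to see that $\psi_j(\ga)>0$. Let
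$t_j$ be the coordinate on $\C_{\psi_j}$. If $\psi_j(\ga)<0$, then
$\Ind_\ga C$ is supported on $t_j=0$, which is impossible. Suppose that
$\psi_j(\ga)=0$. By adjunction, $C$ is a constituent of
$\Res_\ga(M\boxtimes\C[E'])$, so it has the form $N\boxtimes\C[t_j]$. Then
$t_j$ is locally nilpotent on $C^\vee$ and injective on $\bD C$. This
contradicts Theorem \ref{th:cusp}.
\end{proof}

Apply this to $H=G\times\bT$, with $\nu\colon H\to\bT$ the projection. We may
also multiply $H$ by a torus which acts trivially on $E$ and on all modules.
We allow every extension of $\chi$ to the Lie algebra of $\bT$.

\begin{corollary}\label{cor:simples}
Up to shift, the simple objects of $\pO$ are the simple summands of the
complexes $\Ind_\ga C$ with $C$ cuspidal and $\nu(\ga)=1$. Such an object has
unstable singular support if and only if it occurs in this way with
$\eta(\ga)$ arbitrarily large.
\end{corollary}
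\begin{proof}
If $\xi$ is locally finite on a simple module $M$, then the eigenvectors with
eigenvalues in a fixed class modulo $\Z$ span a submodule. So $M$ is
equivariant for $H$ and some extension of $\chi$. Now use Lemma
\ref{lem:adm}(1). The singular support of $M$ lies in the relative precore
exactly when $M\boxtimes\C[\C_\nu]$ is admissible. It is moreover unstable
exactly when $M\boxtimes\C[\C_\nu\oplus\C_{\eta-k\nu}]$ is admissible for
every integer $k$. Proposition \ref{prop:direction} finishes the proof.
\end{proof}

\subsection{Morphisms between induced modules}

A {\bf cuspidal datum} $(Z,C)$ consists of a torus $Z\subset H$ and a cuspidal
module $C$ for the centralizer $H_Z$ acting on $E^Z$, such that
$Z=Z(H_Z,E^Z)$. Let $W$ be the stabilizer of the datum in $H$, modulo $H_Z$.
By \eqref{eq:center}, we have $\End^*(C)=S$, where $S=\rH^*(BZ)=\C[\fz]$.

Let $n(\la)$ be the multiplicity of the $Z$-weight $\la$ in $E$, minus its
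multiplicity in $\fh$. The kernels of the non-zero weights of $E\oplus\fh$ are
{\bf walls}. For cocharacters $\ga,\ga'$ of $Z$ on no wall, put
\[L_\ga=\Ind_\ga C,\qquad K_\ga=L_\ga[r_\ga]=p_!q^!C,\qquad
d(\ga,\ga')=\sum_{\la(\ga)\la(\ga')<0}n(\la).\]

\begin{proposition}\label{prop:mackey}
There are no non-zero morphisms, of any degree, between complexes induced from
non-conjugate cuspidal data. For a single datum, $\Hom^*(L_\ga,L_{\ga'})$ is a
free right $S$-module with a basis of degrees $d(\ga,w\ga')$, for $w\in W$.
All these degrees are congruent to $r_\ga+r_{\ga'}$ modulo $2$.
\end{proposition}
\begin{proof}
Consider data $(Z,C)$ and $(Z',C')$ with cocharacters $\ga$ and $\ga'$. By
base change, $\Hom^*(K_\ga,K_{\ga'})$ is computed on the fiber product of the
two maps $p$, which is stratified by $P_\ga\backslash H/P_{\ga'}$. Given a
double coset, conjugate the second datum by a representative so that $\ga$ and
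$\ga'$ commute. The stratum is $Y=E_{\ge0,\ge0}/(P_\ga\cap P_{\ga'})$, where
the subscripts refer to the two gradings. It maps to $E^Z/H_\ga$ and
$E^{Z'}/H_{\ga'}$ by maps $a$ and $a'$, and it contributes
$\Hom^*(a^*C[2r_\ga],a'^!C')$.

The natural map from $Y$ to
\[\big(E_{0,\ge0}/(H_\ga\cap P_{\ga'})\big)
\times_{E_{0,0}/(H_\ga\cap H_{\ga'})}
\big(E_{\ge0,0}/(P_\ga\cap H_{\ga'})\big)\]
is a fibration. Its fiber is an affine space modulo a unipotent group, of
dimension $k=\dim E_{>0,>0}-\dim\fh_{>0,>0}$. By base change, $a_*a'^!$ is a
shift of $\Ind_{\ga'}\Res_\ga$, with the restriction taken in $H_{\ga'}$ and
the induction in $H_\ga$.

By \eqref{eq:vanish}, the contribution vanishes unless $\ga$ lies in $Z'$ and
$\ga'$ lies in $Z$. In that case $Z=Z'$, and the contribution is
$\Hom^*(C,C')[2k-2r_\ga]$. By Theorem \ref{th:cusp}, this is zero unless
$C\cong C'$, and then it is free of rank one. In the grading of
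$\Hom^*(L_\ga,L_{\ga'})$, its generator has degree
$r_\ga+r_{\ga'}-2k=d(\ga,\ga')$. The contributing double cosets are indexed by
$W$. All contributions have the same parity, so the connecting maps vanish.
\end{proof}

\begin{corollary}\label{cor:criterion}
Suppose that $Z(H,E)=1$. For a simple holonomic module $M$, the following are
equivalent:
\begin{enumerate}
\item $M$ is cuspidal;
\item $\bD M\boxtimes M$ is a summand of $\Delta_*\fS$;
\item $M$ is projective and $\End^*(M)$ is finite dimensional.
\end{enumerate}
In particular, an external product is cuspidal if and only if its factors are.
\end{corollary}
\begin{proof}
Only (3)$\Rightarrow$(1) remains. Let $F$ be a finite dimensional
representation of $H$. Any $k$ linearly independent maps $F\to M$ give a
surjection $\Diff\otimes_{U(\fh)}F\to M^k$, which splits. The source is
Noetherian, so $k$ is bounded, and $M$ is admissible. If $M$ is not cuspidal,
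then it is a summand of a shift of some $L_\ga$ with $Z\ne1$. The class in
$\rH^4(BH)$ of a positive definite invariant form has non-zero image in $S$.
By Proposition \ref{prop:mackey} it acts injectively on $\End^*(L_\ga)$, and
so on $\End^*(M)$. This contradicts finite dimensionality.
\end{proof}

To compute compositions, we assume that $W$ lifts to a subgroup of $H$, and we
fix an $H_Z\rtimes W$-equivariant structure on $C$. Both will be evident for
quivers. Let $\bF$ be the fraction field of $S$, and let
$\iota\colon E^Z/H_Z\to E/H$ be the natural map. The algebra $S\rtimes W$ acts
on $\iota_!C$. The counit for the zero section of $q$ gives an $S$-linear map
$u_\ga\colon\iota_!C\to K_\ga$.

\begin{lemma}\label{lem:rho}
For any $N\in D(E/H)$, the map
$u_\ga^*\colon\Hom^*(K_\ga,N)\to\Hom^*(\iota_!C,N)$ becomes bijective on
inverting the non-zero $Z$-weights of $E$. The equation
$xu_\ga=u_{\ga'}\rho(x)$ defines injective graded maps
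\[\rho\colon\Hom^*(K_\ga,K_{\ga'})\to\bF\rtimes W\]
which respect composition and are the identity on $S$. Conjugation by $w$
gives an isomorphism $K_\ga\cong K_{w\ga}$ whose image under $\rho$ is $w$.
\end{lemma}
\begin{proof}
Since $P_\ga/H_Z$ is an affine space, we may use $E_{\ge0}/H_Z$ in place of
$E_{\ge0}/P_\ga$ to define $K_\ga$. The cone of $u_\ga$ is then pushed forward
from the complement of $E_0$ in $E_{\ge0}$, where the Euler class of $E_{>0}$
vanishes. This proves the first claim.

By Proposition \ref{prop:mackey}, the space
$\Hom^*(\iota_!C,K_{\ga'})\otimes_S\bF$ has dimension $|W|$, and $u_{\ga'}$ is
non-zero in it. The elements $u_{\ga'}w$ are eigenvectors for the left action
of $S$ with distinct characters, so they form a basis. Thus $\rho$ is well
defined. It is injective because its source is torsion free. The other claims
follow from the defining equation.
\end{proof}

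\begin{lemma}\label{lem:wall}
Let $\ga$ and $\ga'$ be separated by a single wall $\al=0$. Put
$n=d(\ga,\ga')$, and let $W_\al\subset W$ be the pointwise stabilizer of the
wall.
\begin{enumerate}
\item Suppose that $W_\al=1$. Then $n\ge0$. There are morphisms
$L_\ga\to L_{\ga'}$ and $L_{\ga'}\to L_\ga$ of degree $n$ whose images under
$\rho$ are $\al^k$ and $\al^{n-k}$, where $k$ is the sum of $n(\la)$ over the
weights with $\la(\ga)>0>\la(\ga')$.
\item Suppose that $W_\al=\{1,s\}$ and $n=-2$. Then $L_\ga$ has an
endomorphism of degree $-2$ whose image under $\rho$ is
$\al^{-1}(1-\epsilon s)$. Here $\epsilon=\pm1$ depends only on the $W$-orbit
of the wall.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ga_1$ be a generic point of the common facet. Both inductions factor
through $\Ind_{\ga_1}$. Counits compose, so this functor respects the equation
defining $\rho$. We may therefore replace $(H,E)$ by the centralizer and fixed
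space of $\ga_1$. Then $W=W_\al$, and all weights are multiples of $\al$.

(1) The module $\Hom^*(K_\ga,K_{\ga'})$ is free on one generator $x$ of degree
$2k$, and $\End^*(K_{\ga'})=S$. By Lemma \ref{lem:rho}, each of $xu_\ga$ and
$u_{\ga'}$ is a basis of $\Hom^*(\iota_!C,K_{\ga'})[\al^{-1}]$. So $\rho(x)$
is a unit in $S[\al^{-1}]$, and we may scale it to be $\al^k$. The reverse
direction is the same. The composite $\al^n$ lies in $S$, so $n\ge0$.

(2) The algebra $B=\rho(\End^*(K_\ga))$ is free over $S$ on generators of
degrees $0$ and $-2$. Let $x=a+sb$ be the generator of degree $-2$, with
$a,b\in\bF$. For degree reasons $x^2=0$, which gives $b\ne0$ and
$s(b)b=-a^2$. Comparing graded dimensions, we find that $B=S\oplus xS$. In
particular $B\cap\bF=S$.

For a linear form $y$, we have $yx-xs(y)=a(y-s(y))$. This lies in $S$ and has
degree $0$, so we may scale $x$ to get $a=\al^{-1}$. By Lemma \ref{lem:rho},
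the element $s$ lies in $B\cdot S[\al^{-1}]$, so $b^{-1}\in S[\al^{-1}]$. The
equation $s(b)b=-\al^{-2}$ now shows that $b$ is a unit in $S[\al^{-1}]$, and
then that $b=\pm\al^{-1}$. Conjugation by $W$ gives the last claim.
\end{proof}

\section{Quiver varieties: general structure}

\subsection{Cuspidal modules and integral roots}

For a dimension vector $\be$ of $\tilde Q$, let $E_\be$ be the space of
representations and $G_\be$ the full product of general linear groups. In the
next proposition, $\tilde Q$ may be any locally finite quiver, and $\chi$ any
function on its vertices.

\begin{proposition}\label{prop:roots}
Let $\be$ have connected support. There is a cuspidal $(G_\be,\chi)$-module on
$E_\be$ if and only if $\be\in\Pi$, and then there is only one, denoted
$C_\be$. If $F$ is a finite dimensional representation of $G_\be$ such that
the scalars act trivially on $C_\be\otimes F$, then
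\begin{equation}\label{eq:regular}
\dim(C_\be\otimes F)^{G_\be}=\dim F.
\end{equation}
\end{proposition}
\begin{proof}
Let $i$ be a loop-free vertex with $\chi_i\notin\Z$. We first show that
nothing changes when $(\be,\chi)$ is replaced by $(s_i\be,s_i\chi)$. The
reflection $s_i$ permutes the positive real roots other than $\al_i$, so it
matches the two sets $\Pi$.

A partial Fourier transform changes $\chi$ by an integral character, and a
twist of the group action absorbs this change. So we may assume that $i$ is a
source. Write $E_\be=E'\times\Hom(V_i,U)$, where $U=\bigoplus_{i\to j}V_j$. A
non-injective map $V_i\to U$ is fixed by a copy of $\C^*$ which scales a line
in its kernel, and $\chi$ is not integral on this group. An equivariant module
supported on such maps is therefore zero, as one sees from its fiber at a
general point of its support, using Kashiwara's lemma. Thus restriction to the
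injective locus is an equivalence, both on modules and on $D(E_\be/G_\be)$.

The quotient of this locus by $GL(V_i)$ is $E'\times\mathrm{Gr}(\be_i,U)$. It
is empty unless $s_i\be\ge0$. In that case it is also the quotient of the
surjective locus in $E'\times\Hom(U,V_i')$ by $GL(V_i')$, where
$\dim V_i'=(s_i\be)_i$. On the Grassmannian we have
$\det V_i\otimes\det V_i'\cong\det U$, and this matches the twists $\chi$ and
$s_i\chi$. So the categories for $(\be,\chi)$ and $(s_i\be,s_i\chi)$ are
equivalent.

By \eqref{eq:center} and Corollary \ref{cor:criterion}, a simple holonomic
module is cuspidal for a dimension vector with connected support exactly when
it is projective and the spaces $\End^k$ have bounded dimension. The
equivalence preserves these properties.

It also preserves \eqref{eq:regular}. Indeed, $(C_\be\otimes F)^{G_\be}$ is
the invariant part of the cohomology of the corresponding sheaf on
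$E'\times\mathrm{Gr}(\be_i,U)$, tensored with the vector bundle defined by
$F$. Extend this bundle to an equivariant coherent sheaf on $\Hom(U,V_i')$. It
has a finite resolution by free sheaves attached to representations $F_k$ of
$G_{s_i\be}$, all with the same scalar weight. Formula \eqref{eq:regular} for
$s_i\be$ then gives the dimension $\sum(-1)^k\dim F_k=\dim F$.

We now induct on the size of $\be$. Suppose that $\be$ carries a cuspidal
module $C$, or that $\be\in\Pi$. In either case $(\be,\be)=2$; in the first
case this is the equality $\dim E_\be=\dim G_\be-1$ of Theorem \ref{th:cusp}.
So $(\be,\al_i)>0$ for some vertex $i$ in the support, which must be
loop-free. If $\chi_i\notin\Z$, we reflect and apply the inductive hypothesis.

Suppose that $\chi_i\in\Z$ and $\be\ne\al_i$. In the first case, the module
$C\boxtimes\C$ on $E_\be\times E_{\al_i}$ defines a cuspidal datum for
$E_{\be+\al_i}$ with $W=1$. It has one wall, with $n=-(\be,\al_i)<0$, contrary
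to Lemma \ref{lem:wall}(1). In the second case, the root
$s_\be\al_i=\al_i-(\be,\al_i)\be$ is negative, contrary to the definition of
$\Pi$. So $\be=\al_i$, where all the claims are clear.
\end{proof}

Return to the setting of the introduction. Let $H=G_\Bv\times\bT$, which is
the product of $G$, the scalars and $\bT$. A rational cocharacter $\ga$ with
$\nu(\ga)=1$ grades $V=\bigoplus\C^{v_i}$; we use minus its weights as
degrees. Its fixed space consists of the representations in which each arrow
$e$ has degree $\vartheta_e$.

Decompose the graded dimension vector into connected components. This gives
$V=\bigoplus_{a=1}^nV^{a}$, where $V^a$ has a dimension vector $\be_a$ on
$\tilde Q$, with all degrees translated by some $x_a\in\Q$. The fixed space is
$\bigoplus E_{\be_a}$. The centralizer is the product of $\prod G_{\be_a}$
with a copy of $\C^*$ that acts trivially on this space. By Lemma
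\ref{lem:adm}(4), Corollary \ref{cor:criterion} and Proposition
\ref{prop:roots}, a cuspidal module exists exactly when all $\be_a$ lie in
$\Pi$. It is then $C=\boxtimes_aC_{\be_a}$. After changing the $x_a$ by
integers, we may take $\be_a\in\mathsf B$.

Thus {\em the conjugacy classes of cuspidal data with $\nu|_Z\ne1$ are indexed
by $\mathsf M(\Bv)$.} The extension of $\chi$ to the Lie algebra of $\bT$ is
determined modulo $\Z$ by $\Bm$, and it is an integral combination of the
$\chi_i$. The group $W=\prod S_{m_\be}$ permutes identical summands $V^a$ and
acts on $C$ in the obvious way. We have $S=\C[y_1,\dots,y_n,\hbar]$, where
$y_a(\ga)=x_a$ and $\hbar=\nu$. Counting matrix entries gives
\begin{equation}\label{eq:count}
n(\la)+n(-\la)=\begin{cases}
-(\be_a,\tau^p\be_b)&\text{if }\la=y_b-y_a-p\hbar,\ a\ne b,\\
-\sum_a(\be_a,\tau^p\be_a)&\text{if }\la=p\hbar\ne0,
\end{cases}
\end{equation}
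and no other non-zero weights occur.

\subsection{Weighted KLR algebras}\label{sec:klr}

We define these algebras through their polynomial representation. Let $\Bm$ be
any dimension vector for $Q^\chi$, and list its vertices with multiplicity as
$\be_1,\dots,\be_n$. Consider two kinds of hyperplanes in $\R^n$.
\begin{itemize}
\item A {\bf reflection wall} is $x_a=x_b$, where $a\ne b$ and $\be_a=\be_b$.
\item A {\bf ghost wall} is $x_b=x_a+p$, where $a\ne b$ and $Q^\chi$ has an
arrow $\be_a\to\be_b$ of weight $p$. We put $\al=y_b-y_a-p\hbar$, and let
$n_\al$ be the number of such arrows.
\end{itemize}
A point of the complement is a {\bf loading}, which we view as $n$ labelled
points on a line. The components of the complement are {\bf chambers}.

\begin{definition}
Consider the category whose objects are chambers, and whose morphism spaces
are the subspaces of $\bF\rtimes W$ generated under composition by:
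\begin{itemize}
\item the endomorphisms $y_a$ and $\hbar$, of degree $2$;
\item the maps $w\colon c\to wc$ for $w\in W$, of degree $0$;
\item the map $(y_a-y_b)^{-1}(1-s_{ab})$ between neighbors across a reflection
wall, of degree $-2$;
\item the map $\al^{n_\al}$ from the negative to the positive side of a ghost
wall, and the map $1$ in the other direction, both of degree $n_\al$.
\end{itemize}
Let $R^\hbar_\Bm$ be the sum of all the morphism spaces, with idempotents
$e(c)$. The {\bf weighted KLR algebra} is $R_\Bm=R_\Bm^\hbar/(\hbar)$. For
$\Bm\in\mathsf M(\Bv)$, the {\bf reduced} algebra is
$\bar R_\Bm=R_\Bm/(y_\infty)$, where $y_\infty$ is the variable of the
distinguished point.
\end{definition}

Given $c,c'$ and $w$, choose a generic path from $c$ to $w^{-1}c'$ which
crosses each wall at most once. Let $\psi_w\colon c\to c'$ be the composite of
the wall-crossing maps along this path, followed by $w$. In $\bF\rtimes W$,
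the coefficient of $w$ in $\psi_w$ is non-zero, even modulo $\hbar$. For any
other $w'$ which appears, fewer reflection walls separate $c$ from
$w'^{-1}c'$. So the elements $\psi_w$ are linearly independent over $S$.

\begin{theorem}\label{th:ext}
For the cuspidal datum indexed by $\Bm$, the complex $L_\ga$ with
$\nu(\ga)=1$ depends only on the chamber $c$ containing $\ga$; call it $L_c$.
We have
\[\End^*_H\Big(\bigoplus_cL_c\Big)\cong R_\Bm^\hbar,\qquad
\End^*_G\Big(\bigoplus_cL_c\Big)\cong\bar R_\Bm.\]
For any choice of paths, the $\psi_w$ form an $S$-basis of
$e(c')R^\hbar_\Bm e(c)$. There are no non-zero $G$-equivariant morphisms, of
any degree, between the complexes for different $\Bm$.
\end{theorem}
\begin{proof}
Every reflection or ghost wall is a wall of the cuspidal datum. By
\eqref{eq:count}, Lemma \ref{lem:wall}(2) applies to the reflection walls.
Lemma \ref{lem:wall}(1) applies to the ghost walls with $n=n_\al$, and to the
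remaining walls meeting $\nu=1$ with $n=0$. For these last walls we put
$n_\al=0$ and choose equations $\al$ in a $W$-invariant way.

The reflection walls with a given label form a single $W$-orbit. So, after
twisting the action of $W$ on $C$ by a product of sign characters, we may
assume that $\epsilon=1$ for all of them.

For any other wall, let $\al^{k_\al}$ be the image under $\rho$ of the
morphism from its negative to its positive side. Put
\[g_\ga=\prod_{\al(\ga)>0}\al^{n_\al-k_\al},\qquad
\rho'(x)=g_{\ga'}\rho(x)g_\ga^{-1}\quad\text{for }x\colon L_\ga\to L_{\ga'},\]
where the product runs over these walls. Since $g_{w\ga}=w(g_\ga)$, this
change does not affect the maps $w$. If $\ga$ is adjacent to the wall of a
reflection $s$, then $g_\ga$ is $s$-invariant, so the divided difference
operator is not affected either. The two morphisms across any other wall
become $\al^{n_\al}$ and $1$. When $n_\al=0$ they are inverse isomorphisms,
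which proves the first claim.

The image of $\rho'$ therefore contains $R^\hbar_\Bm$, with the stated
degrees. The elements $\psi_w$ are linearly independent and have degrees
$d(\ga,w^{-1}\ga')$. By Proposition \ref{prop:mackey}, their span has the
graded dimension of the whole Hom space. So they form a basis, and $\rho'$ is
an isomorphism onto $R^\hbar_\Bm$.

The $G$-equivariant Hom complex between two $H$-equivariant objects is an
$H/G$-equivariant complex on a point, twisted by the difference of their
twists. If this difference is not integral, the complex is zero. Otherwise it
is the derived specialization of the $H$-equivariant Hom complex at
$\hbar=y_\infty=0$. The remaining claims now follow from Proposition
\ref{prop:mackey}.
\end{proof}

The proof of the basis statement does not use the vertex $\infty$, so it
applies to every $\Bm$. In particular, the polynomial representation of
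$R_\Bm$ is faithful. Comparing with \cite[\S2.2]{WebW}, we see that $R_\Bm$ is
graded Morita equivalent to Webster's algebra with $Q_e(u,v)=u-v$, up to the
sign convention for weights.

\subsection{Formality}

For real $\chi$ one could appeal to Hodge theory, as in \cite{WebO}. We give
an argument which works for all complex parameters.

\begin{proposition}\label{prop:formal}
The dg-algebra $\End^\bullet_G(\bigoplus_cL_c)$ is formal.
\end{proposition}
\begin{proof}
Write $\mathbf e(\chi)=(e^{2\pi i\chi_j})_j$. A field automorphism $\sigma$ of
$\C$ gives two $\sigma$-linear dg-equivalences on regular holonomic twisted
equivariant complexes.
\begin{itemize}
\item The functor $\sigma_{\mathrm{dR}}$ is base change of D-modules. It
replaces $\chi$ by $\sigma(\chi)$.
\item The functor $\sigma_{\mathrm B}$ changes the coefficients of the
corresponding constructible complex. It replaces $\mathbf e(\chi)$ by
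$\sigma(\mathbf e(\chi))$.
\end{itemize}
Neither changes the set of integral roots, and both commute with the six
operations. By Corollary \ref{cor:criterion}(2) and uniqueness, both send
$C_\be$ to $C_\be$, and so $L_c$ to $L_c$. Formality is therefore constant on
the classes of the equivalence relation generated by these two moves.

We claim that each class contains a parameter for which $\pi$ is
transcendental over $\Q(\chi,\mathbf e(\chi))$. Let $d$ be the largest
transcendence degree of $\Q(\chi)$ or $\Q(\mathbf e(\chi))$ in the class.
Take the $\bar\Q$-Zariski closure of a point $\chi$ or $\mathbf e(\chi)$ which
attains it. All generic points of this variety come from the class. By the
maximality of $d$ and Baire's theorem, we obtain irreducible
$\bar\Q$-varieties $X$ and $Y$ of dimension $d$ such that
$\mathbf e(X)\subset Y$ and very general points of $X$ lie in the class.

Choose a maximal set of coordinates on $X$ which are $\Q$-linearly independent
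modulo constants, say $r$ of them. By Ax's theorem \cite{Ax}, these functions
and their exponentials generate a field of transcendence degree at least $r+d$
over $\C$. This degree is at most $2d$, so $r\le d$. Hence $X$ is a translate
of a rational linear subspace, and $Y=\mathbf e(X)$. If an integral linear
form is constant on $X$ with value $a$, then $a$ and $e^{2\pi ia}$ are both
algebraic. By the Gelfond--Schneider theorem, $a\in\Q$. So $X$ is an affine
subspace defined over $\Q$. Choose rational affine coordinates $t_j$ on it. At
a very general point, the $2d$ numbers $t_j$ and $e^{2\pi it_j}$ are
algebraically independent over $\bar\Q(\pi)$. Since $\pi$ is transcendental,
this proves the claim.

For such a $\chi$, choose $\sigma$ fixing $\chi$ and $\mathbf e(\chi)$ with
$\sigma(2\pi i)=4\pi i$. Then
$\Theta=\sigma_{\mathrm{dR}}^{-1}\sigma_{\mathrm B}$ is a $\C$-linear
dg-autoequivalence. De Rham Chern classes are $2\pi i$ times Betti Chern
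classes, so $\Theta$ multiplies $\rH^2(BZ)$ by $2$. Isomorphisms
$\Theta C_\be\cong C_\be$ give a $W$-equivariant isomorphism
$\Theta C\cong C$. They thus give isomorphisms $\Theta K_\ga\cong K_\ga$
compatible with the maps $u_\ga$. By Lemma \ref{lem:rho}, $\Theta$ acts on
$\Hom^{2k}_H(K_\ga,K_{\ga'})$ by $2^k$. By Theorem \ref{th:ext}, the same is
true $G$-equivariantly, and the odd degrees vanish.

A minimal model of $\End_G^\bullet(\bigoplus K_\ga)$ thus has an
$A_\infty$-automorphism $\phi$ whose linear part $\phi_1$ is $2^{k/2}$ in
degree $k$. Conjugation by $\phi_1$ scales maps of degree $1-j$ by
$2^{(1-j)/2}$, which is not $1$ for $j\ge2$. So successive gauge
transformations remove $\phi_2,\phi_3,\dots$. Each higher product $m_j$ then
commutes with $\phi_1$ and has degree $2-j$, so it vanishes for $j>2$.
Shifting the summands gives the statement for the $L_c$.
\end{proof}

By Corollary \ref{cor:simples}, the summands of the complexes $L_c$ generate
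$D_{\pO}$. Theorem \ref{th:ext} and Proposition \ref{prop:formal} now give a
quasi-equivalence
\begin{equation}\label{eq:pO}
D_{\pO}\cong\bigoplus_{\Bm\in\mathsf M(\Bv)}\Perf(\bar R_\Bm),\qquad
L_c\mapsto e(c)\bar R_\Bm.
\end{equation}
The $t$-structure can be read from the algebra. The simple objects are shifts
of the indecomposable projectives. By hard Lefschetz, the correct shift is the
one whose graded multiplicities in the modules $e(c)\bar R_\Bm$ are symmetric
about degree $0$.

\subsection{Steadied quotients}

For a set $J$ of points, put $\eta(J)=\sum_{a\in J}\eta\cdot\bar\be_a$. The
{\bf slope} of a non-empty $J$ is $\eta(J)/|J|$. We call $J$ a {\bf left part}
of a chamber $c$ if translating these points to the left never takes a loading
out of $c$. A chamber is {\bf unsteady} if it has a left part whose slope
exceeds that of $\Bm$. Let $e$ be the sum of the unsteady idempotents, and put
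\[R^{\mathrm{ss}}_\Bm=R_\Bm/R_\Bm eR_\Bm,\qquad
T_\Bm=\bar R_\Bm/\bar R_\Bm e\bar R_\Bm.\]
We call modules over $R_\Bm^{\mathrm{ss}}$ {\bf semistable}. The dg-quotient
in Theorem \ref{th:quot} is a priori governed by a derived quotient of
$\bar R_\Bm$, and we must compare this with $T_\Bm$.

\begin{proposition}\label{prop:strat}
For $R=R_\Bm$ or $\bar R_\Bm$, the map $Re\otimes^L_{eRe}eR\to ReR$ is a
quasi-isomorphism.
\end{proposition}
\begin{proof}
Using the variables $y_a-y_\infty$, we see that
$R_\Bm\cong\bar R_\Bm\otimes\C[y_\infty]$. So it is enough to treat $R=R_\Bm$
for arbitrary $\Bm$, and we induct on $|\Bm|$. We ignore gradings. The
statement implies that restriction from $R^{\mathrm{ss}}_\Bm$ to $R_\Bm$ is
fully faithful on derived categories, and likewise for tensor products of such
algebras.

{\em Step 1: induction functors.} A {\bf type}
$\Bp=(\Bm^1,\dots,\Bm^k)$ is a decomposition of $\Bm$ into $k\ge2$ parts with
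strictly decreasing slopes. Its polygon joins the partial sums of the vectors
$(|\Bm^r|,\eta(\Bm^r))$. Order the types totally, so that a type is smaller
than another whenever its polygon is different and lies weakly below.

Placing loadings far apart, from left to right, gives a non-unital map
$R_\Bp=\bigotimes R_{\Bm^r}\to R$. Let $e_\Bp$ be the image of $1$. These
idempotents generate $ReR$. We can compute a basis of $e(c)Re_\Bp$ with paths
that first move the points within each group and then translate the groups.
This shows that, as a right $R_\Bp$-module,
\begin{equation}\label{eq:shuffle}
e(c)Re_\Bp\cong\bigoplus_{(J_1,\dots,J_k)}\ \bigotimes_r
e(c|_{J_r})R_{\Bm^r}.
\end{equation}
The sum runs over the partitions of the points into sets with dimension
vectors $\Bm^r$. There is a similar formula for $e_\Bp Re(c)$. So the left and
right adjoints $\Ind_\Bp$ and $\Coind_\Bp$ of the functor $X\mapsto e_\Bp X$
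are exact.

Let $N$ be a module over $R_\Bp^{\mathrm{ss}}=\bigotimes
R^{\mathrm{ss}}_{\Bm^r}$. Suppose that a term of \eqref{eq:shuffle}
contributes to $e(c)\Ind_\Bp N$ or $e(c)\Coind_\Bp N$, and let $J$ be a left
part of $c$. Each non-empty $J\cap J_r$ has slope at most that of $\Bm^r$. So
$(|J|,\eta(J))$ lies weakly below the polygon of $\Bp$, and it is a vertex
only if $J=J_1\cup\dots\cup J_r$. Hence
\begin{equation}\label{eq:triangular}
e_\Bq\Ind_\Bp N=e_\Bq\Coind_\Bp N=0\quad\text{for }\Bq>\Bp,\qquad
e_\Bp\Ind_\Bp N=N.
\end{equation}
Also, if $e_\Bq X=0$ for all $\Bq>\Bp$, then $e_\Bp X$ is an
$R^{\mathrm{ss}}_\Bp$-module. Indeed, an unsteady chamber in one factor gives
a left part above the polygon, and taking the concave hull gives a larger
type.

{\em Step 2: a filtration.} List the types as $\Bp_1>\dots>\Bp_l$. Put
$X_0=R$, and let $X_j$ be the cone of
$\Ind_{\Bp_j}e_{\Bp_j}X_{j-1}\to X_{j-1}$. By Step 1 and induction on $j$, the
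complex $e_\Bq X_j$ is acyclic for $\Bq\ge\Bp_j$, and the cohomology of
$N_j=e_{\Bp_j}X_{j-1}$ consists of $R^{\mathrm{ss}}_{\Bp_j}$-modules. By the
inductive hypothesis on $|\Bm|$, the complex $N_j$ lies in the derived
category of this algebra. For any module $N$ over it, \eqref{eq:triangular}
gives
\[\RHom(N_j,N)=\RHom_R(X_{j-1},\Coind_{\Bp_j}N)=\RHom_R(R,\Coind_{\Bp_j}N).\]
This is concentrated in degree $0$, so $N_j$ is a projective
$R^{\mathrm{ss}}_{\Bp_j}$-module. The fiber $Y$ of $R\to X_l$ is therefore a
module, filtered by the modules $\Ind_{\Bp_j}N_j$. The kernel and cokernel of
$Y\to R$ are semistable.

{\em Step 3: the map $Y\to R$ is injective.} Let $\kappa$ be the slope of
$\Bm$, and consider the central element
$f=\sum_a(\eta\cdot\bar\be_a-\kappa)y_a$. It suffices to show that $f$ is
nilpotent in $R^{\mathrm{ss}}_\Bm$ and injective on each
$R^{\mathrm{ss}}_\Bp$.

The algebra $R^{\mathrm{ss}}_\Bm$ is finite over the symmetric polynomials. By
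the Nullstellensatz, the first claim follows if $f$ kills every simple
semistable module $N$. Let $(z_a)$ be a joint eigenvalue of the $y_a$ on
$e(c)N$, and let $J$ be a level set of $a\mapsto z_a$. Translate $J$ far to
the left, reaching a chamber $c'$. Across a reflection wall, the element $1$
of $\bF\rtimes W$ is a morphism in both directions. So there are morphisms
$c\to c'\to c$ whose composite is a product of factors $\pm(y_a-y_b)$ with
$a\in J$ and $b\notin J$. It follows that $e(c')N\ne0$, so $J$ has slope at
most $\kappa$. This holds for every level set, so all of them have slope
exactly $\kappa$. Hence $f$ acts by $0$.

For the second claim, let $\partial=\sum\partial/\partial y_a$, summed over
the points of $\Bm^1$. This defines a derivation of $R^{\mathrm{ss}}_\Bp$, and
$\partial f$ is a non-zero constant. The $f$-torsion ideal is stable under
$\partial$. By Noetherianity it is killed by some $f^k$. If $k\ge1$, then
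differentiating $f^kx=0$ shows that it is killed by $f^{k-1}$. So it is zero.

Thus $Y$ is a left ideal, generated by its unsteady part, with $R/Y$
semistable. That is, $Y=ReR$. By Step 2, it has a resolution by summands of
sums of copies of $Re$. This is equivalent to the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
On $\R^n$, the function $\eta$ is $-\sum_a(\eta\cdot\bar\be_a)x_a$ plus a
constant. A chamber is cut out by inequalities $x_b-x_a>p$. So its recession
cone is generated by simultaneous translation and by the leftward translations
of its left parts. Since $\Bm$ has slope $0$, a chamber is unsteady exactly
when $\eta$ is unbounded above on it.

There are finitely many chambers. By Corollary \ref{cor:simples}, the simple
objects with unstable singular support are therefore the summands of the $L_c$
with $c$ unsteady. By Theorem \ref{th:quot} and \eqref{eq:pO}, the category
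$D_{\cOg}$ is the sum of the quotients of $\Perf(\bar R_\Bm)$ by the thick
subcategories generated by $e\bar R_\Bm$. In such a quotient, the endomorphism
complex of $R=\bar R_\Bm$ is the cone of $Re\otimes^L_{eRe}eR\to R$
\cite{Dr}. By Proposition \ref{prop:strat}, the functor $-\otimes^L_RT_\Bm$
thus embeds the quotient fully faithfully in $\Perf(T_\Bm)$.

The unstable modules form a Serre subcategory, so the quotient has a bounded
$t$-structure. It is therefore idempotent complete \cite{LC}, and the
embedding is an equivalence. The description of the simple objects is
inherited from \eqref{eq:pO}.
\end{proof}

\subsection{Characters and singular periods}

The map $M\mapsto\ch M^G$ is additive, so it extends to $D_{\pO}$ by taking
alternating sums. We regard $\chi$ as a character of $\fh$ which vanishes on
the Lie algebra of $\bT$.

\begin{proposition}\label{prop:char}
The coefficient of $t^s$ in $\ch L_\ga^G$ is the coefficient of $e^{s\hbar}$
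in
\begin{equation}\label{eq:char}
e^{(-\chi+\frac12\tr_E)|_\fz}\prod_{\la(\ga)>0}
\big(e^{\la/2}-e^{-\la/2}\big)^{-n(\la)-n(-\la)},
\end{equation}
where each factor is expanded in powers of $e^{-\la}$.
\end{proposition}
\begin{proof}
Let $N=C\boxtimes\C[E_{>0}]\boxtimes\delta$, where $\delta$ is the module of
delta functions at the origin of $E_{<0}$. Then $L_\ga$ is the de Rham
cohomology of $H/P_\ga$ with coefficients in $H\times_{P_\ga}N$, shifted by
$\dim U_\ga$. We compute the isotypic parts of sheaf cohomology on $H/P_\ga$
by Lie algebra cohomology of $U_\ga$. The alternating multiplicity of a
character $\psi$ of $H$ in $L_\ga$ is thus
\[\sum_k(-1)^{k+\dim U_\ga}\dim\Big(\psi^{-1}\otimes
\textstyle\bigwedge^k(\fh/\fh_Z)^*\otimes N\Big)^{H_Z}.\]
By \eqref{eq:regular}, we may replace $C$ by its central character and $H_Z$
by $Z$. In particular, all terms are finite.

The module $C$ now contributes $e^{-\chi}$. Let $\la(\ga)>0$. A weight
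$\pm\la$ of $E$ contributes $e^{\pm\la/2}/(e^{\la/2}-e^{-\la/2})$. A pair of
roots $\pm\la$ contributes $-(1-e^\la)(1-e^{-\la})=(e^{\la/2}-e^{-\la/2})^2$.
The product of these factors is \eqref{eq:char}.
\end{proof}

\begin{lemma}\label{lem:span}
The classes $[L_c]$ span $K_0(\pO)\otimes\Q$.
\end{lemma}
\begin{proof}
Let $N$ run over the graded simple $R_\Bm$-modules, up to shift. The total
multiplicity of the corresponding simple object in $L_c$ is $\dim e(c)N$. By
the parity statement in Proposition \ref{prop:mackey}, the matrix of
alternating multiplicities differs from this one only by signs on its rows and
columns. So we must show that the vectors $(\dim e(c)N)_c$ are linearly
independent. This is known for ordinary KLR algebras, since the Grothendieck
group of projectives is spanned by monomials in divided powers \cite{VV}.

Let $h(c)$ be the minimum of $|x|^2$ on $\bar c$. Given a non-trivial linear
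relation, choose $c$ with $h(c)$ minimal such that $e(c)$ does not kill all
the modules involved. Let $x\in\bar c$ attain this minimum, and let $e_x$ be
the sum of the idempotents of the chambers whose closures contain $x$.

The elements $\psi_w$ with $wx=x$ span a subalgebra $R_x$ of $e_xR_\Bm e_x$
over the polynomials. It is Morita equivalent, compatibly with idempotents, to
an ordinary KLR algebra. The quiver is loop-free, with vertices the pairs
$(\be_a,x_a)$. If $wx\ne x$, we choose the path for $\psi_w$ close to the
segment from $x$ to $w^{-1}x$. By strict convexity, $\psi_w$ then factors
through a chamber with smaller $h$, so it kills the modules involved. The
non-zero $e_xN$ are therefore pairwise non-isomorphic simple $R_x$-modules.
This contradicts the case of ordinary KLR algebras.
\end{proof}

Proposition \ref{prop:char} and Lemma \ref{lem:span} express $\ch M^G$, for
every simple $M$ in $\pO$, in terms of the numbers $\dim e(c)N$. In particular
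they determine whether $M^G=0$.

Let $E_\Bm$ be the space of representations of $Q^\chi$ of dimension $\Bm$.
For an integral parameter it has just one relevant cuspidal datum, whose torus
is maximal. We identify the Lie algebra of this torus with $\fz$ by the
coordinates $y_a,\hbar$, and write $n'(\la)$ for its multiplicities. Define
$\chi^\Bm$ in the span of the $y_a$, and $s_\Bm\in\C$, by
\begin{equation}\label{eq:param}
\big(\chi-\tfrac12\tr_E\big)\big|_\fz
=\chi^\Bm-\tfrac12\tr_{E_\Bm}-s_\Bm\hbar.
\end{equation}
By \eqref{eq:count} and the definition of $Q^\chi$, we have
\begin{equation}\label{eq:same}
n(\la)+n(-\la)=n'(\la)+n'(-\la)\qquad\text{for }\la\ne0.
\end{equation}
So $\tr_E-\tr_{E_\Bm}=\sum_\la(n(\la)-n'(\la))\la$ is twice an integral
weight. Also $\chi\cdot\be_a\in\Z$. Hence $\chi^\Bm$ has integer coefficients.
It is $W$-invariant and vanishes on scalars, so it is an integral parameter
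for $(Q^\chi,\Bm)$.

\begin{proof}[Proof of Theorem \ref{B}]
The quiver $Q^\chi$ has no loops of weight zero, so at an integral parameter
it is its own endoscopic quiver. Its stability parameter is generic for $\Bm$,
since $0<\Bm'<\Bm$ implies $0<\sum m'_\be\bar\be<\Bv$. Applying \eqref{eq:pO}
to both quivers, we obtain
\[D_{\pO}(Q,\Bv,\chi)\cong\bigoplus_\Bm D_{\pO}(Q^\chi,\Bm,\chi^\Bm),\qquad
L_c\mapsto L_c.\]
The $t$-structure and the unstable simple objects are determined by the
algebra, so this equivalence respects both. Theorem \ref{th:quot} gives the
statement about $\cOg$.

By \eqref{eq:char}, \eqref{eq:param} and \eqref{eq:same}, the characters of
the invariants of $L_c$ on the two sides differ by the factor $t^{s_\Bm}$. By
Lemma \ref{lem:span}, the same holds for every object of the summand $\Bm$. In
particular, the equivalence matches the modules which have no non-zero
invariants. Lemma \ref{lem:Oa} gives the statement about $\cOa$.
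\end{proof}

\section{Quiver varieties: special cases}

From now on $Q$ is the Crawley-Boevey quiver of a quiver $\Gamma$, and
$\eta_i>0$ for $i\ne\infty$. A chamber is then unsteady exactly when it has a
non-empty left part which misses the distinguished point.

Let $\tilde\Gamma\subset\tilde Q$ be the part lying over $\Gamma$. The
induction in Proposition \ref{prop:roots} only uses reflections in the support
of $\be$. So the elements of $\Pi$ supported on $\tilde\Gamma$ are the simple
integral roots of $\tilde\Gamma$. To describe the distinguished vertices, put
$\al_\infty=\al_{(\infty,0)}$, and let $\tilde\la$ be the dominant weight of
$\tilde\Gamma$ with $(\tilde\la,\al_i)=-(\al_\infty,\al_i)$.

\begin{lemma}\label{lem:core}
Let $\be=\al_\infty+u$, where $u$ is a dimension vector on $\tilde\Gamma$ and
$\chi\cdot\be\in\Z$. Then $\be\in\Pi$ if and only if $\tilde\la-u$ lies in the
Weyl orbit of $\tilde\la$ and pairs non-negatively with all positive integral
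real roots of $\tilde\Gamma$.
\end{lemma}
\begin{proof}
Both conditions hold for $u=0$. Both are invariant under reflecting
$(\be,\chi)$ at a loop-free non-integral vertex of $\tilde\Gamma$. So it
suffices to show, for $u\ne0$, that each condition provides such a vertex $i$
with $(\be,\al_i)>0$.

If $\be\in\Pi$, then $(\be,\be)=2$ gives $(\be,u)=(\tilde\la,u)$. This is
positive because the support of $\be$ is connected. So $(\be,\al_i)>0$ for
some loop-free $i$ in $\tilde\Gamma$, and $i$ is non-integral by the
definition of $\Pi$. Under the second condition, the weight $\tilde\la-u$ is
not dominant, so $(\be,\al_i)=-(\tilde\la-u,\al_i)>0$ for some loop-free $i$.
Again $i$ must be non-integral.
\end{proof}

\subsection{Tensor product actions}

Here $\Gamma$ has no loops and its arrows have weight $0$. The new arrows have
$\ell$ distinct weights $\vartheta_j$, and those of weight $\vartheta_j$ are
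counted by $\la_j$.

\begin{proof}[Proof of Theorem \ref{C}]
We have $\tilde\Gamma=\Gamma\times\Z$. So the part of $Q^\chi$ over $\Gamma$
is the Dynkin graph of $\Pi_\Gamma$, with all weights $0$. The weight
$\tilde\la$ is $\la_j$ on the copy $\Gamma\times\{-\vartheta_j\}$, and is zero
on the other copies. By Lemma \ref{lem:core}, the distinguished vertex of
$\Bm$ is given by a tuple $(\mu_1,\dots,\mu_\ell)$ as in the theorem. Its
integrality is automatic, since $\chi\cdot\Bv=0$ and the other vertices are
integral.

The root $\be\in\Pi_\Gamma$ is joined to this vertex by $(\mu_j,\be)$ arrows
of weight $\vartheta_j$. Loops at the distinguished vertex create no walls. So
$\bar R_\Bm$ is the reduced algebra of a tensor product weighting, and $T_\Bm$
is Morita equivalent to the tensor product algebra by \cite[Th.~A]{WebW}. Its
graded projective modules categorify the weight space \cite{WebM}, and the
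indecomposable ones give the canonical basis \cite[Th.~A]{WebC}.
\end{proof}

\subsection{Affine type A}

Let $\Gamma$ be an oriented cycle with $e\ge1$ vertices and total weight
$\kappa\ne0$, and let $\delta$ be its minimal imaginary root. Then
$\tilde\Gamma$ is a union of $|\kappa|$ infinite lines, which $\tau$ permutes
transitively. Number the vertices of one line by $\Z$, and choose numbers
$z_a$ with $z_a-z_{a-1}=\chi_a$.

The root $\al_{a+1}+\dots+\al_b$ is integral when $z_a\equiv z_b\pmod\Z$. It
lies in $\Pi$ when, in addition, $a$ and $b$ are consecutive in their
congruence class. The shift $\tau^\kappa$ sends $a$ to $a+e$, and
$z_{a+e}=z_a+\chi\cdot\delta$. So the part of $Q^\chi$ over $\Gamma$ is as
follows.
\begin{itemize}
\item If $\chi\cdot\delta\notin\Q$, the classes are finite, and we get a
disjoint union of quivers of finite type A.
\item If $\chi\cdot\delta$ has denominator $p$, we get a disjoint union of
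cycles with $e$ vertices in all. Each has total weight $\pm p\kappa$.
\end{itemize}
No wall involves two different components, so $T_\Bm$ is a tensor product over
the components. We conclude:

\begin{corollary}
For a cyclic quiver with $\kappa\ne0$ and any period, each algebra $T_\Bm$ is
a tensor product of steadied quotients for Crawley-Boevey quivers. These are
of finite type A if $\chi\cdot\delta\notin\Q$, and of affine type A otherwise.
\end{corollary}

\begin{example}\rm
Take the Jordan quiver with $\kappa=1$, one new arrow and dimension $n$, so
that the quiver variety is the Hilbert scheme of $n$ points in $\C^2$. Let
$\chi$ have denominator $n$. Up to shift, the only simple integral root on
$\tilde\Gamma$ is $\be=\al_1+\dots+\al_n$. By Lemma \ref{lem:core}, the
distinguished vertices are given by $n$-core partitions. Each $n$-core of size
$n$ contributes a semisimple summand with one simple object.

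The remaining element of $\mathsf M(\Bv)$ consists of $\al_\infty$ and $\be$.
In $Q^\chi$, the vertex $\be$ has one loop, of weight $\pm n$, and it is
joined to $\al_\infty$ by $n$ arrows with consecutive weights. So this summand
is an integral category $\cO$ for $T^*\C\times T^*\mathbb P^{n-1}$. The
spherical part of the finite dimensional module over the rational Cherednik
algebra of $S_n$ corresponds to a symmetric power of $\C^n$. Theorem \ref{B}
then recovers its character, a rational $q$-Catalan number \cite{BEG}.
\end{example}

\end{document}
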